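# Integral and motivic purity of Lusztig sheaves for tame quivers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wu and Xiao proved that Lusztig's flag complexes for an acyclic affine quiver are pointwise pure, with rational coefficients, on an open part of each stratum of the representation space. We prove that every geometric fibre of every flag map has a pure Tate motive with $\mathbb Z[1/p]$-coefficients. Hence all stalks are torsion-free and even, and the homology of the fibres is algebraic. We show that normalized Frobenius has finite order on all stalks, and compute that order. We also prove an integral form of the Wu–Xiao restriction theorem, and show that pointwise purity fails for every wild quiver without loops.

## 1. Introduction

Let $k$ be a perfect field of exponential characteristic $p$. Put $\Lambda=\mathbb Z[1/p]$, so that $\Lambda=\mathbb Z$ in characteristic zero. Let $\ell\ne p$ be a prime. Let $Q$ be a finite connected quiver with vertex set $I$. We call $Q$ *affine* if its graph is an extended Dynkin diagram. Write $E_\nu$ for the space of representations of dimension vector $\nu$.

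A *type* of weight $\nu$ is a sequence $\mathbf d=(d_1,\dots,d_s)$ in $\mathbb N^I$ with sum $\nu$. Zero terms may be deleted. For a representation $M$, let $\mathrm{Fl}_{\mathbf d}(M)$ be the projective variety of flags of subrepresentations
$$0=U_0\subset U_1\subset\dots\subset U_s=M,\qquad \underline{\dim}\,U_a/U_{a-1}=d_a .$$
These varieties are the fibres of a projective morphism $\pi_{\mathbf d}:\widetilde F_{\mathbf d}\to E_\nu$. Its source is a vector bundle over the variety $F_{\mathbf d}$ of $I$-graded flags of type $\mathbf d$.

Up to shift and twist, Lusztig's flag complexes are the $\pi_{\mathbf d*}\overline{\mathbb Q}_\ell$ for which each $d_a$ is supported at one vertex. Their simple perverse constituents form a set $\mathcal P_\nu$, which realizes the canonical basis [L].

Call $M$ *split* if $\operatorname{End}(N)/\mathrm{rad}=k$ for each indecomposable summand $N$. Every representation becomes split over a finite extension of $k$.

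### Previous results

* For acyclic affine $Q$, Wu and Xiao [WX, Theorem 4.1] prove that the flag complexes are pointwise pure on the loci $X(c,m)$. These are the loci where the homogeneous regular part is a sum of distinct regular simples. They deduce a decomposition on the larger strata $Y(c,m)$ [WX, Proposition 4.2].
* They also report that Xu and Zhao independently proved pointwise purity for tame quivers. I have not seen that work. I regard rational pointwise purity as known, and the assertions about eigenvalues below may overlap with it.
* Odd cohomology of $\mathrm{Fl}_{\mathbf d}(M)$ vanishes integrally for Dynkin quivers and for rigid $M$ (Maksimau [Mak]), and for the Kronecker quiver (Maksimau–Minets [MM1, Theorem A.1]). Strict flag varieties of oriented cycles have affine pavings (Sauter; Eberhardt–Stroppel [ES]).
* Zhou [Z, Theorem 1.1] gives affine pavings for Dynkin quivers and for *indecomposable* $M$ in types $\widetilde A$ and $\widetilde D$. His statement for indecomposables in type $\widetilde E$ is conditional. It is quoted in [MM2] for all affine quivers, but it carries these restrictions.
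* Cerulli Irelli, Esposito, Franzen and Reineke [CEFR] pave the quiver Grassmannians (the case $s=2$) of affine quivers when $M$ is indecomposable or has rigid regular part. They conjecture the same for all $M$.

Our proofs use none of these results.

### New results

Write $h(X)$ for the cohomological motive of $X$ with compact support and $\Lambda$-coefficients (see §2).

**Theorem A.** *Let $Q$ be Dynkin or affine, with any orientation. Let $M$ be any split representation, $\mathbf d$ any type, and $X=\mathrm{Fl}_{\mathbf d}(M)$. Then there are integers $b_i\ge0$, almost all zero, with*
$$h(X)\cong\bigoplus_i\Lambda(-i)[-2i]^{\oplus b_i}.$$
*Consequently:*

1. *$H^{\mathrm{odd}}(X_{\bar k},\mathbb Z_\ell)=0$, and $H^{2i}(X_{\bar k},\mathbb Z_\ell)\cong\mathbb Z_\ell(-i)^{b_i}$ as Galois modules.*
2. *$CH_i(X)\otimes\Lambda\cong\Lambda^{b_i}$, and the cycle map identifies $CH_i(X)\otimes\mathbb Z_\ell$ with the $\ell$-adic homology of $X_{\bar k}$ in degree $2i$.*

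In particular, flag complexes have even stalks with $\mathbb F_\ell$-coefficients as well. Over $\mathbb C$, all these varieties have property (S) of [DLP]. For $s=2$ this is the homological consequence of the conjecture in [CEFR]. I do not prove that affine pavings exist.

Now take $k=\mathbb F_q$ and fix $\sqrt q$. Each $P\in\mathcal P_\nu$ inherits a Weil structure of weight zero from the flag complexes (see §7). For $x\in E_\nu(\mathbb F_q)$, let $F_x$ be geometric Frobenius on stalks at $x$. Let $n(x)$ be the least common multiple of the numbers $\dim_{\mathbb F_q}\operatorname{End}(N)/\mathrm{rad}$, where $N$ runs over the indecomposable summands of the representation $x$.

**Theorem B.** *Let $Q$ be acyclic affine and let $x\in E_\nu(\mathbb F_q)$ be arbitrary.*

1. *For $P\in\mathcal P_\nu$, the stalk $\mathcal H^j_x(P)$ vanishes unless $j\equiv\dim\operatorname{supp}P \pmod 2$.*
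2. *The operator $\Phi_x=\bigoplus q^{-j/2}F_x$ on $\bigoplus_{P\in\mathcal P_\nu,\,j}\mathcal H^j_x(P)$ has order exactly $n(x)$.*

*Thus Frobenius is semisimple on all stalks. Its eigenvalues on all the $\mathcal H^j_x(P)$ equal $q^{j/2}$ if and only if $x$ is split.*

This answers the question of Schiffmann [Sch, §3.7] that is partially answered in [WX].

Let $\delta$ be the minimal positive imaginary root, and let $Y_m\subset E_{m\delta}$ be the open set of homogeneous regular representations. Let $c$ have no homogeneous regular summand. Define $\iota_c:Y_m\to E_\nu$ by $y\mapsto c\oplus y$. The image meets every orbit in the stratum $Y(c,m)$ of [WX]. Let $L_{\mathbf d}=\pi_{\mathbf d*}\Lambda$, a motive over $E_\nu$.

**Theorem C.** *Let $Q$ be acyclic affine. Then $\iota_c^*L_{\mathbf d}$ is a direct summand of a finite sum of motives*
$$L_{(\lambda_1\delta,\dots,\lambda_t\delta)}\big|_{Y_m}(-n)[-2n],\qquad \lambda_1+\dots+\lambda_t=m,\quad n\in\mathbb Z .$$

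This is a form of [WX, Proposition 4.2] that holds integrally and over the ground field.

**Theorem D.** *Let $Q$ be connected, without loops, and neither Dynkin nor affine. In every positive characteristic, some flag complex of Lusztig is not pointwise pure and has a nonzero stalk in odd degree before shifting.*

So pointwise purity characterizes the Dynkin and affine quivers. For acyclic $Q$, Theorem D follows at once from a theorem of Ringel. Theorems B and D also show that the eigenvalue statement announced for all quivers in [XXZ] cannot hold in that generality.

### Method

The main step is Theorem 3.3. If a set of monomials spans a weight space of the enveloping algebra *over $\mathbb C$*, then the corresponding flag motives generate all flag motives of that weight *integrally*. For each basic representation we then find a spanning set whose flag varieties are elementary.

The idea comes from the character theory of KLR algebras [KL] and the use of Gelfand–Graev words in [KM]. Motivic convolution algebras appear in [ES], and monomials adapted to tubes appear in [LXZ].

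## 2. Motives

For a separated $k$-scheme $S$ of finite type, let $DM(S)$ be the category of cdh-motives with $\Lambda$-coefficients of [CD1]. Its unit is written $\Lambda$. Put $A\{n\}=A(-n)[-2n]$. For $a:X\to\operatorname{Spec}k$ put $h(X)=a_!\Lambda$. We use the following facts [CD1, CD2].

**(M1)** The six operations exist and satisfy base change, the projection formula, localization and homotopy invariance. If $f$ is smooth of relative dimension $n$, then $f^!=f^*\{-n\}$. The projective bundle formula holds.

**(M2)** One has $\operatorname{Hom}(h(X),\Lambda\{i\}[-j])=CH_i(X,j)\otimes\Lambda$. This is $CH_i(X)\otimes\Lambda$ for $j=0$, and zero for $j<0$.

**(M3)** There is a $\mathbb Z_\ell$-adic realization, compatible with the six operations on constructible objects and with cycle classes.

Motives do not see nilpotents, so we give all fibres and strata their reduced structure.

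We recall three consequences of (M1). If $f$ is an affine bundle of rank $n$, meaning a torsor under a vector bundle, then $f_!\Lambda=\Lambda\{n\}$. If $f$ is a Grassmann bundle, then $f_*\Lambda$ is a finite sum of objects $\Lambda\{n\}$. If $b$ is the blow-up of a smooth variety along a smooth subvariety $i:T_0\to T$ of codimension $c$, then
$$b_*\Lambda\cong\Lambda\oplus\bigoplus_{n=1}^{c-1}i_*\Lambda\{n\}.\tag{2.1}$$
The map in (2.1) is given by the unit and by the Gysin images of powers of the hyperplane class of the exceptional divisor. It is an isomorphism off $T_0$, and over $T_0$ by the projective bundle formula.

An object of $DM(k)$ is *pure Tate* if it is a finite sum of objects $\Lambda\{n\}$. A variety $X$ is pure Tate if $h(X)$ is. A finite partition of a variety is *filtrable* if its pieces can be ordered so that every initial union is closed.

**Lemma 2.1.**

1. *Pure Tate objects are closed under tensor products, extensions and direct summands.*
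2. *Pure Tate varieties are closed under products and under passing to affine or Grassmann bundles. A variety with a filtrable partition into pure Tate pieces is pure Tate.*
3. *If $f:X'\to X$ is proper and bijective on $K$-points for every field $K\supset k$, then $h(X')\cong h(X)$.*

*Proof.* By (M2), $\operatorname{Hom}(\Lambda\{a\},\Lambda\{b\}[1])=0$, so extensions split. Also $\operatorname{Hom}(\Lambda\{a\},\Lambda\{b\})$ is $\Lambda$ for $a=b$ and zero otherwise. So the pure Tate objects form the category of finitely generated graded free $\Lambda$-modules. Idempotents split there because $\Lambda$ is a principal ideal domain. This proves (1), and (2) follows from (M1).

In (3), $f$ is finite and bijective, and it induces isomorphisms of residue fields. Hence it is an isomorphism of reduced schemes over each piece of some filtrable partition of $X$. By base change and localization, $\Lambda\to f_*\Lambda$ is an isomorphism. ∎

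## 3. Spanning monomials generate all flag motives

In this section $Q$ is acyclic, with at most two arrows between any two vertices. This includes all acyclic affine quivers. Number the vertices $1,\dots,n$ so that arrows go from larger to smaller numbers. Let $\varepsilon_i\in\mathbb N^I$ be the unit vectors.

**Lemma 3.1.** *Let $\mathbf d,\mathbf e$ be types of weight $\nu$. Put $Z=\widetilde F_{\mathbf d}\times_{E_\nu}\widetilde F_{\mathbf e}$ and $D=\dim\widetilde F_{\mathbf e}$. Then $Z$ is pure Tate. For every open $Y\subset E_\nu$,*
$$\operatorname{Hom}\bigl(L_{\mathbf d}|_Y,\;L_{\mathbf e}|_Y\{a\}[j]\bigr)\cong\operatorname{Hom}\bigl(h(Z\times_{E_\nu}Y),\;\Lambda\{a+D\}[j]\bigr).\tag{3.1}$$
*In particular, this group vanishes for $j=1$, and $\bigoplus_a\operatorname{Hom}(L_{\mathbf d},L_{\mathbf e}\{a\})$ is a finitely generated $\Lambda$-module.*

*Proof.* Let $G=\prod_i GL_{\nu_i}$ and write $F_{\mathbf d}=G/P$. Over each of the finitely many $G$-orbits in $F_{\mathbf d}\times F_{\mathbf e}$, the variety $Z$ is a vector bundle. Each orbit has the form $G\times^PO$, where the $P$-orbit $O\subset F_{\mathbf e}$ is a union of Bruhat cells. The bundle $G\times^PO\to G/P$ is trivial over each Bruhat cell. So $Z$ is pure Tate.

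Formula (3.1) follows from the adjunction $(\pi_{\mathbf e}^*,\pi_{\mathbf e*})$, proper base change, and the smoothness of $\widetilde F_{\mathbf e}$. The last assertions follow from (M2). ∎

Let $\mathfrak n$ be the positive part of the complex Kac–Moody algebra of $Q$, and let $\mathbf U=U(\mathfrak n)$. By [K, Theorem 9.11], $\mathbf U$ has generators $e_i$ and defining relations
$$\sum_{t=0}^{a+1}(-1)^t\,e_i^{(t)}e_j\,e_i^{(a+1-t)}=0\qquad(i\neq j).\tag{3.2}$$
Here $a$ is the number of arrows joining $i$ and $j$, and $e_i^{(t)}=e_i^t/t!$. Put
$$m_\alpha=e_1^{(\alpha_1)}\cdots e_n^{(\alpha_n)},\qquad m_{\mathbf d}=m_{d_1}\cdots m_{d_s}.$$
A *word* is a type $(\varepsilon_{i_1},\dots,\varepsilon_{i_s})$. Its monomial is $e_{i_1}\cdots e_{i_s}$.

Let $\mathcal C_\nu$ be the class of objects isomorphic to finite sums of objects $L_{\mathbf d}\{a\}$ with $\mathbf d$ of weight $\nu$. An *additive invariant* is a function $\phi:\mathcal C_\nu\to\mathbb Z$ that is additive on direct sums and unchanged by isomorphisms and by $\{1\}$.

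**Proposition 3.2.** *For every additive invariant $\phi$, there is a linear form on $\mathbf U_\nu$ that sends $m_{\mathbf d}$ to $\phi(L_{\mathbf d})$ for every type $\mathbf d$.*

*Proof.* We begin with two ways of refining a type.

(a) Replacing a step $\alpha$ by $(\alpha_1\varepsilon_1,\dots,\alpha_n\varepsilon_n)$ does not change $\widetilde F_{\mathbf d}$ as a variety over $E_\nu$. Indeed, a representation of dimension $\alpha$ has a unique graded flag of this type. By our numbering, that flag consists of subrepresentations.

(b) Replacing a step $t\varepsilon_i$ by $t$ steps $\varepsilon_i$ replaces $\widetilde F_{\mathbf d}$ by the full flag bundle of a vector bundle of rank $t$ on it. This multiplies $\phi$ by $t!$.

Define a linear form on the weight $\nu$ part of the free algebra on the $e_i$ by the values of $\phi$ on words. By (a) and (b), it takes the required value on each $m_{\mathbf d}$. It remains to show that it kills (3.2) multiplied on both sides by words $w,w'$.

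Let $T_t$ be the variety $\widetilde F$ of type $(w,\,t\varepsilon_i,\,\varepsilon_j,\,(a+1-t)\varepsilon_i,\,w')$, and let $\phi_t$ be the corresponding value of $\phi$. We must show that $\sum_t(-1)^t\phi_t=0$.

Let $T$ be the variety obtained by merging the three middle steps. The merged step gives vector bundles $\mathcal V_i,\mathcal V_j$ on $T$, of ranks $a+1$ and $1$. Suppose that the arrows go from $j$ to $i$. They define a map $\sigma:\mathcal V_j^{\oplus a}\to\mathcal V_i$. Locally over the graded flag variety, the entries of $\sigma$ are some of the linear coordinates of the vector bundle $T$. We have
$$T_t=\{(y,W): y\in T,\ \operatorname{im}\sigma(y)\subset W\subset\mathcal V_{i,y},\ \dim W=t\}.$$
In particular $T_{a+1}=T$ and $T_0=\{\sigma=0\}$. If the arrows go from $i$ to $j$, passing to transposes and annihilators gives the same description with $t$ replaced by $a+1-t$.

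*Case $a=0$.* Here $T_0=T_1$.

*Case $a=1$.* Here $T_1$ is the blow-up of $T_2$ along $T_0$, which has codimension two. By (2.1), $\phi_1=\phi_2+\phi_0$.

*Case $a=2$.* For $t=1,2,3$, let $\widehat T_t$ be the blow-up of $T_t$ along $\{\sigma=0\}$. This centre is a $\mathrm{Gr}(t,3)$-bundle over $T_0$ and has codimension $2t$. By (2.1), the motives of $\widehat T_1,\widehat T_2,\widehat T_3$ over $E_\nu$ lie in $\mathcal C_\nu$. Their invariants are
$$\phi_1+3\phi_0,\qquad \phi_2+9\phi_0,\qquad \phi_3+5\phi_0 .$$

A point of $\widehat T_t$ is a triple $(y,[\sigma'],W)$. Here $\sigma'$ is a nonzero $3\times2$ matrix up to scale, $\sigma(y)$ is a multiple of $\sigma'$, and $\operatorname{im}\sigma'\subset W$. Thus $\widehat T_1$ is the locus in $\widehat T_3$ where $\sigma'$ has rank one.

On a chart where one entry of $\sigma'$ is invertible, Gaussian elimination removes its row and column. The two remaining entries are part of a coordinate system, so we are in the situation of the case $a=1$. Hence $\widehat T_2$ is the blow-up of $\widehat T_3$ along $\widehat T_1$, which is smooth of codimension two. Therefore
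$$\phi_2+9\phi_0=(\phi_3+5\phi_0)+(\phi_1+3\phi_0),$$
that is, $\phi_0-\phi_1+\phi_2-\phi_3=0$. ∎

For a representation $N$ over $\bar k$, the Euler characteristic of the $\ell$-adic stalk at $N$ is an additive invariant. So there is a linear form $\chi_N$ on $\mathbf U_{\underline\dim N}$ with
$$\chi_N(m_{\mathbf d})=\chi(\mathrm{Fl}_{\mathbf d}(N)).\tag{3.3}$$

**Theorem 3.3.** *Let $\mathcal D$ be a set of types of weight $\nu$ whose monomials span $\mathbf U_\nu$. Then every $L_{\mathbf d}$ of weight $\nu$ is a direct summand of a finite sum of objects $L_{\mathbf e}\{a\}$ with $\mathbf e\in\mathcal D$.*

*In particular, let $M$ be a representation of dimension $\nu$. If $\mathrm{Fl}_{\mathbf e}(M)$ is pure Tate for all $\mathbf e\in\mathcal D$, then $\mathrm{Fl}_{\mathbf d}(M)$ is pure Tate for all $\mathbf d$.*

*Proof.* Let $L=\bigoplus L_{\mathbf d}$, the sum being over the finitely many types of weight $\nu$ without zero steps. Put
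$$H(A)=\bigoplus_a\operatorname{Hom}(L,A\{a\}),\qquad R=H(L).$$
Then $R$ is a graded ring, finitely generated as a $\Lambda$-module by Lemma 3.1. Let $\eta_{\mathbf d}\in R$ be the projector onto $L_{\mathbf d}$. Each $H(A)$ is a right $R$-module, and $H(L_{\mathbf d}\{a\})\cong\eta_{\mathbf d}R$ if we ignore gradings.

Let $\overline R$ be the quotient of $R$ by the two-sided ideal generated by the $\eta_{\mathbf e}$ with $\mathbf e\in\mathcal D$. Suppose that $\overline R\ne0$. By finite generation, there is a prime $\ell'\ne p$ such that $V=\overline R/\ell'\overline R$ is nonzero. It is a finite left $R$-module. The function
$$\phi(A)=\dim_{\mathbb F_{\ell'}}H(A)\otimes_RV$$
is an additive invariant, and $\phi(L_{\mathbf d})=\dim\eta_{\mathbf d}V$.

This number is zero for $\mathbf d\in\mathcal D$. By Proposition 3.2 and the spanning hypothesis, it is zero for all $\mathbf d$. Since $\sum\eta_{\mathbf d}=1$, we get $V=0$, a contradiction.

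Hence $\overline R=0$. So we can write $\eta_{\mathbf d}=\sum_t u_t\eta_{\mathbf e_t}v_t$, where $\mathbf e_t\in\mathcal D$ and $u_t,v_t$ are homogeneous of opposite degrees. This factors the identity of $L_{\mathbf d}$ through a finite sum of objects $L_{\mathbf e_t}\{a_t\}$, which proves the first assertion.

For the second, pull back to the point $M$ and apply proper base change and Lemma 2.1(1). ∎

## 4. Two spanning sets

Let $Q$ be acyclic affine, with Euler form $\langle\,,\rangle$ and defect $\partial=\langle\delta,-\rangle$. We use the following standard facts [DR, CB].

**(T1)** An indecomposable is preprojective, regular or preinjective according as its defect is negative, zero or positive. With the three classes in this order, $\operatorname{Ext}^1$ vanishes from an earlier class to a later one, and $\operatorname{Hom}$ vanishes from a later class to an earlier one. Thus a subrepresentation of a regular representation has defect at most zero, with equality exactly when it is regular.

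**(T2)** Indecomposable preprojectives and preinjectives have endomorphism ring $k$ and no self-extensions. Their dimension vectors are real roots. Any finite list of them can be ordered so that $\operatorname{Ext}^1$ vanishes from earlier to later terms.

**(T3)** The regular representations form an abelian category in which every indecomposable is uniserial. It is a direct sum of tubes, with no $\operatorname{Hom}$ or $\operatorname{Ext}^1$ between distinct tubes. A tube containing a nonzero split representation is $k$-linearly equivalent to the category of nilpotent representations of an oriented cycle with $r\ge1$ vertices. Its simple objects stay regular simple after any field extension. Over $\bar k$, the homogeneous tubes are those with $r=1$, and their simple objects have dimension $\delta$.

**(T4)** Over $\bar k$, every positive real root is the dimension vector of an indecomposable. All indecomposables outside the homogeneous tubes are defined over the prime field. The dimension vectors of the non-homogeneous regular simples are real roots smaller than $\delta$. Their images span a subspace of dimension $|I|-2$ in $\mathbb C^I/\mathbb C\delta$.

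Let $\theta:\mathbb Z^I\to\mathbb R$ be linear, and suppose that $\theta(\nu)=0$. Call a word of weight $\nu$ *$\theta$-unstable* if $\theta$ is positive on the weight of some initial segment. Let $J_\nu\subset\mathbf U_\nu$ be the span of the monomials of these words. Then $J=\bigoplus J_\nu$ is a two-sided ideal in $\mathbf U^0=\bigoplus_{\theta(\nu)=0}\mathbf U_\nu$.

Decompose $\mathfrak n=\mathfrak n_+\oplus\mathfrak n_0\oplus\mathfrak n_-$ according to the sign of $\theta$. The PBW theorem gives $\mathbf U=U(\mathfrak n_+)U(\mathfrak n_0)U(\mathfrak n_-)$. Hence
$$\mathbf U_\nu=U(\mathfrak n_0)_\nu+J_\nu .\tag{4.1}$$

Suppose that $\theta\le0$ on all subrepresentations of a representation $N$ of dimension $\nu$ over $\bar k$. Then unstable words have empty flag varieties at $N$, and $\chi_N(J_\nu)=0$.

**Proposition 4.1.** *If $M$ is indecomposable preprojective or preinjective, then every $\mathrm{Fl}_{\mathbf d}(M)$ is pure Tate.*

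*Proof.* Let $\alpha=\underline\dim M$. We start from Schofield's weight $\theta_0=\langle\alpha,-\rangle-\langle-,\alpha\rangle$.

Work over $\bar k$, and let $0\ne N\subsetneq M$. Then $\operatorname{Hom}(M,N)=0$, because $M$ has only scalar endomorphisms. Also $\operatorname{Ext}^1(N,M)=0$, because it is a quotient of $\operatorname{Ext}^1(M,M)$. Since $\operatorname{Hom}(N,M)\neq0$, we get $\theta_0(\underline\dim N)<0$.

The vector $\alpha$ is indivisible, since $\langle\alpha,\alpha\rangle=1$. So a small perturbation $\theta$ of $\theta_0$ keeps these strict inequalities, satisfies $\theta(\alpha)=0$, and is nonzero on every dimension vector $\beta$ with $0<\beta<\alpha$.

For this $\theta$, the space $U(\mathfrak n_0)_\alpha=\mathfrak n_\alpha$ is one-dimensional. The form $\chi_M$ kills $J_\alpha$, and $\chi_M(m_\alpha)=1$. By (4.1), $\mathbf U_\alpha=\mathbb Cm_\alpha+J_\alpha$.

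Thus the one-step type $(\alpha)$ and the unstable words form a spanning set. Their flag varieties at $M$ are a point and the empty set, respectively. Apply Theorem 3.3. ∎

Call a type *regular* if each of its steps has defect zero.

**Proposition 4.2.** *If $\partial(\nu)=0$, then $\mathbf U_\nu$ is spanned by the monomials of the regular types and of the $\partial$-unstable words.*

*Proof.* Take $\theta=\partial$. Let $B\subset\mathbf U^0$ be the sum of $J$ and the span of all regular monomials. It is a subalgebra. By (4.1), it suffices to prove that $\mathfrak n_0\subset B$.

*Step 1: elements of $\mathfrak n_0\cap B$.* Complete $\mathbf U$ and $\mathfrak n$ with respect to height. The element
$$g=\exp(e_1)\cdots\exp(e_n)=\sum_\alpha m_\alpha$$
lies in the group $\exp\widehat{\mathfrak n}$. Solving height by height with the Campbell–Hausdorff formula, write
$$g=\exp(y_+)\exp(y)\exp(y_-),\qquad y_\pm\in\widehat{\mathfrak n}_\pm,\quad y\in\widehat{\mathfrak n}_0 .$$
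Taking components of defect zero gives $\sum_{\partial\alpha=0}m_\alpha\equiv\exp(y)$ modulo $J$. Now take logarithms. The component $y_\alpha\in\mathfrak n_\alpha$ of $y$ satisfies
$$y_\alpha\equiv\sum_{s\ge1}\frac{(-1)^{s-1}}{s}\sum_{\mathbf d}m_{\mathbf d}\pmod{J_\alpha},\tag{4.2}$$
where $\mathbf d$ runs over the regular types of weight $\alpha$ with $s$ steps, all nonzero. In particular $y_\alpha\in B$.

*Step 2: they are nonzero.* Let $N$ be a regular indecomposable over $\bar k$, of dimension $\alpha$ and regular length $l$. Its subrepresentations of defect zero form a single chain of length $l$. So it has exactly $\binom{l-1}{s-1}$ flags with $s$ nonzero steps of defect zero. By (3.3) and (4.2),
$$\chi_N(y_\alpha)=\sum_{s=1}^l\frac{(-1)^{s-1}}s\binom{l-1}{s-1}=\frac1l\neq0.\tag{4.3}$$

*Step 3: real roots.* Let $\alpha$ be a positive real root of defect zero. Such an $N$ exists by (T4), and $\dim\mathfrak n_\alpha=1$. Hence $\mathfrak n_\alpha=\mathbb Cy_\alpha\subset B$.

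*Step 4: imaginary roots.* The loop realization [K, Chapter 7] identifies $\mathfrak n_{m\delta}$ with $\mathbb C^I/\mathbb C\delta$. For a real root $0<\beta<\delta$, it identifies $[\mathfrak n_\beta,\mathfrak n_{m\delta-\beta}]$ with the line spanned by $\beta$.

Let $\beta$ run over the dimension vectors of the non-homogeneous regular simples. By (T4), these commutators span a hyperplane $H\subset\mathfrak n_{m\delta}$. By Step 3, $H\subset B$.

Let $N$ be a homogeneous indecomposable of regular length $m$ over $\bar k$. Its subrepresentations of defect zero have dimensions in $\mathbb N\delta$. So it has no subrepresentation of dimension $\beta$ or $m\delta-\beta$. Therefore $\chi_N$ kills both $\mathbf U_\beta\mathbf U_{m\delta-\beta}$ and $\mathbf U_{m\delta-\beta}\mathbf U_\beta$, and hence kills $H$. By (4.3), $y_{m\delta}\notin H$. Thus $\mathfrak n_{m\delta}=H+\mathbb Cy_{m\delta}\subset B$. ∎

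## 5. Direct sums and tubes

We use two facts of linear algebra. Both also hold for graded spaces. A *chain* is a representation of the quiver $0\to1\to\dots\to s$.

**(C1)** A chain $C$ of surjections is an injective object. So $\operatorname{Hom}(-,C)$ is exact, and $\dim\operatorname{Hom}(D,C)$ depends only on the dimension vectors of $D$ and $C$.

**(C2)** Let $V=V'\oplus V''$, and fix increasing chains of subspaces $U'_\bullet\subset V'$ and $U''_\bullet\subset V''$. Consider the increasing chains $U_\bullet\subset V$ such that $U_a\cap V'=U'_a$ and $U_a$ projects onto $U''_a$. They correspond bijectively to the morphisms $f\in\operatorname{Hom}(U''_\bullet,V'/U'_\bullet)$, through the graphs
$$U_a=\{(v',v''):v''\in U''_a,\ v'+U'_a=f_a(v'')\}.$$

Below, all subspaces have constant dimension over a reduced base. They therefore form vector bundles, and the constructions are morphisms of varieties.

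The first lemma is a version in families of an argument from [CEFR] and [Mak].

**Lemma 5.1.** *Let $M',M''$ be families of representations over a variety $S$, with $\operatorname{Ext}^1(M''_y,M'_y)=0$ at every geometric point $y$. Then the relative flag variety $\mathrm{Fl}_{\mathbf d}(M'\oplus M'')$ has a filtrable partition into vector bundles over the varieties*
$$\mathrm{Fl}_{\mathbf d'}(M')\times_S\mathrm{Fl}_{\mathbf d''}(M''),\qquad \mathbf d'+\mathbf d''=\mathbf d .$$

*Proof.* Send a flag $U_\bullet$ to its intersection $U'_\bullet$ with $M'$ and its image $U''_\bullet$ in $M''$. Fixing their types gives a partition, which is filtrable by semicontinuity.

By (C1), the spaces $H_{ij}=\operatorname{Hom}(U''_{\bullet,i},M'_j/U'_{\bullet,j})$ form vector bundles on the product. Write $x',x''$ for the arrow maps of $M',M''$. By (C2), the piece is the kernel of
$$\Delta:\bigoplus_{i\in I}H_{ii}\to\bigoplus_{h:i\to j}H_{ij},\qquad f\mapsto(x'_hf_i-f_jx''_h)_h .$$

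Apply (C1) to the inclusion of $U''_{\bullet,i}$ in the constant chain $M''_i$. It shows that $\operatorname{Hom}(M''_i,M'_j)\to H_{ij}$ is surjective. The map given by the same formula as $\Delta$ on the spaces $\operatorname{Hom}(M''_i,M'_j)$ has cokernel $\operatorname{Ext}^1(M'',M')=0$ at every point. Hence $\Delta$ is surjective, and its kernel is a vector bundle of constant rank. ∎

The next lemma is a geometric form of Birkhoff's count of submodules. Related pavings are due to Shimomura for $r=1$, and to Sauter and Eberhardt–Stroppel for strict flags.

**Lemma 5.2.** *Let $W$ be a finite-dimensional $\mathbb Z/r$-graded space with a nilpotent endomorphism $t$ of degree one. Every variety of flags of $t$-stable graded subspaces of $W$, with prescribed graded dimensions, is pure Tate.*

*Proof.* Partition the variety according to the collection $\rho$ of graded dimensions of all the $t^jU_a$ with $j\ge0$. This partition is filtrable. We show by induction on $\dim W$ that each nonempty piece $X_\rho(W)$ is pure Tate. The case $W=0$ is clear.

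Let $K=\ker t$. For $U_\bullet\in X_\rho(W)$, put $U'_a=tU_a$ and $K_a=U_a\cap K$. Then $U'_\bullet$ lies in a piece $X_{\rho'}(tW)$ determined by $\rho$. This piece is pure Tate by induction. The graded dimensions of $K_a$ are determined by $\rho$, and those of $U'_a\cap K$ are determined by $\rho'$. Moreover $U'_a\cap K\subset K_a$.

Let $T$ be the variety of pairs $(U'_\bullet,K_\bullet)$, where $U'_\bullet\in X_{\rho'}(tW)$ and $K_\bullet$ is a graded flag in $K$ of the given dimensions with $U'_a\cap K\subset K_a$. Choose $K_{s-1},\dots,K_1$ in turn, subject to
$$U'_a\cap K\subset K_a\subset K_{a+1}.$$
This shows that $T\to X_{\rho'}(tW)$ is a tower of Grassmann bundles. It remains to show that $X_\rho(W)\to T$ is an affine bundle.

Fix a graded splitting $W\cong K\oplus W/K$, and put $\overline U_a=t^{-1}(U'_a)/K$. By (C2), the graded flags with $tU_a=U'_a$ and $U_a\cap K=K_a$ are the graphs of the elements $f\in\operatorname{Hom}(\overline U_\bullet,K/K_\bullet)$. Such a flag is $t$-stable if and only if $U'_a+K_a\subset U_a$ for all $a$. In that case it lies in $X_\rho(W)$.

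The subspace $U'_a+K_a$ meets $K$ in $K_a$. Its image $D_a$ in $W/K$ lies in $\overline U_a$, because $tU'_a\subset U'_a$. So the chain $U'_\bullet+K_\bullet$ is the graph of some $g\in\operatorname{Hom}(D_\bullet,K/K_\bullet)$. The stability condition becomes $f|_{D_\bullet}=g$.

By (C1), the restriction map
$$\operatorname{Hom}(\overline U_\bullet,K/K_\bullet)\to\operatorname{Hom}(D_\bullet,K/K_\bullet)$$
is a surjection of vector bundles on $T$. The preimage of the section $g$ is therefore an affine bundle. ∎

**Proposition 5.3.** *Let $Q$ be acyclic affine, and let $M$ be a split representation lying in one tube. Then every $\mathrm{Fl}_{\mathbf d}(M)$ is pure Tate.*

*Proof.* The $\partial$-unstable words have empty flag varieties at $M$. By Theorem 3.3 and Proposition 4.2, we may therefore assume that $\mathbf d$ is regular. By (T1), all terms of the flags are then regular subrepresentations.

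Let $\mathcal E$ be the equivalence of (T3), and write $M=\mathcal E(W)$ with $(W,t)$ as in Lemma 5.2. Let $A$ be the path algebra of the cycle modulo a power of $t$ that kills $W$. On $A$-modules, the exact functor $\mathcal E$ has the form $B\otimes_A-$. The bimodule $B=\mathcal E(A)$ is projective over $A$.

This functor sends subbundles to subbundles. So it defines a proper morphism
$$f:\bigsqcup_{\mathbf e}\mathrm{Fl}_{\mathbf e}(W)\to\mathrm{Fl}_{\mathbf d}(M),$$
where $\mathbf e$ runs over the types that $\mathcal E$ sends to $\mathbf d$.

Let $K\supset k$ be a field. The functor $B_K\otimes_{A_K}-$ is exact, and by (T3) it sends simples to regular simples. It is fully faithful, because every $A_K$-module is a sum of graded Jordan blocks and hence is defined over $k$.

It follows that this functor identifies the submodules of $W_K$ with the regular subrepresentations of $M_K$. Indeed, a regular simple subobject of $M_K$ is a regular composition factor, so by full faithfulness it comes from a simple submodule of $W_K$. One then passes to the quotient and uses induction on length.

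Thus $f$ is bijective on $K$-points. Lemmas 2.1(3) and 5.2 finish the proof. ∎

## 6. Proofs of Theorems A and C

**Proof of Theorem A.** We first reduce to acyclic affine quivers. A Dynkin quiver is a full subquiver of one, and we extend $M$ by zero.

The only other case is an oriented cycle. Replace one arrow $i\to j$ by $i\to j'\leftarrow j$. Put $M_{j'}=M_j$, with the old map on the first arrow and the identity on the second. The new quiver is acyclic affine. The endomorphism ring of $M$ is unchanged, so $M$ stays split. The flags with equal dimensions at $j$ and $j'$ are exactly the original flags.

Now let $Q$ be acyclic affine. By (T1)–(T3), we can write $M=M_1\oplus\dots\oplus M_u$ with $\operatorname{Ext}^1(M_a,M_b)=0$ for $a<b$. Here each $M_a$ is an indecomposable preprojective, a split representation in one tube, or an indecomposable preinjective.

All flag varieties of each $M_a$ are pure Tate, by Propositions 4.1 and 5.3. Lemma 5.1, Lemma 2.1(2) and induction on $u$ show that $X$ is pure Tate. Since $X$ is proper, the two consequences follow from (M2) and (M3), applied to each summand $\Lambda\{i\}$. ∎

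**Proof of Theorem C.** The representation $c$ is split, by (T4) and the Noether–Deuring theorem. Write $c=c'\oplus c''$, where $c''$ is the preinjective part. For every geometric point $y$ of $Y_m$,
$$\operatorname{Ext}^1(c',y\oplus c'')=0=\operatorname{Ext}^1(y,c'').$$

Apply Lemma 5.1 twice, with $S=Y_m$. The pullback of $\widetilde F_{\mathbf d}$ along $\iota_c$ acquires a filtrable partition. Its pieces are iterated vector bundles over varieties
$$\mathrm{Fl}_{\mathbf d'}(c')\times\mathrm{Fl}_{\mathbf d''}(c'')\times\widetilde F_{\mathbf e}|_{Y_m}.$$
The first two factors are pure Tate by Theorem A. So $\iota_c^*L_{\mathbf d}$ is an iterated extension of objects $L_{\mathbf e}|_{Y_m}\{a\}$. These extensions split by Lemma 3.1.

By Theorem 3.3 and Proposition 4.2, each $L_{\mathbf e}$ is a summand of a finite sum of objects $L_{\mathbf f}\{a\}$, with $\mathbf f$ regular or $\partial$-unstable. For such $\mathbf f$, the variety $\widetilde F_{\mathbf f}|_{Y_m}$ is empty unless all steps of $\mathbf f$ are multiples of $\delta$. This proves the theorem. ∎

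## 7. Proof of Theorem B

Put $\mathcal L_{\mathbf d}=\pi_{\mathbf d*}\overline{\mathbb Q}_\ell$. By refinement (a) in the proof of Proposition 3.2, each $\mathcal L_{\mathbf d}$ is one of Lusztig's flag complexes.

*Weil structures.* The $\ell$-adic form of (3.1) identifies the space of geometric morphisms $\mathcal L_{\mathbf d}\to\mathcal L_{\mathbf e}[a](a/2)$ with
$$H_c^{2D-a}(Z_{\bar k},\overline{\mathbb Q}_\ell)^\vee(a/2-D).$$
Since $Z$ is pure Tate over $\mathbb F_q$, Frobenius acts trivially on this space. So every such morphism commutes with the Weil structures.

Consequently, each $P\in\mathcal P_\nu$ inherits a Weil structure from any occurrence as a summand of some $\mathcal L_{\mathbf d}[a](a/2)$, and this structure does not depend on the occurrence. By the decomposition theorem, each $\mathcal L_{\mathbf d}$ is, as a Weil complex, a direct sum of objects $P[-a](-a/2)$.

*Parity and the upper bound.* Let $M$ be the representation $x$, and let $P$ be a summand of $\mathcal L_{\mathbf d}[a](a/2)$. Then $\mathcal H^j_x(P)$ is a Frobenius-stable summand of
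$$H^{j+a}(\mathrm{Fl}_{\mathbf d}(M)_{\bar k},\overline{\mathbb Q}_\ell)(a/2).$$
By Theorem A over $\bar k$, this vanishes for $j+a$ odd, and the same holds at every $\bar k$-point. At a general point of its support, $P$ has a nonzero stalk in degree $-\dim\operatorname{supp}P$. This proves (1).

The representation $M$ becomes split over the extension of degree $n(x)$. Theorem A over that field gives $\Phi_x^{n(x)}=1$.

*The lower bound.* Let $N$ be an indecomposable summand of $M$ with $\operatorname{End}(N)/\mathrm{rad}=\mathbb F_{q^d}$ and $d>1$. We show that $d$ divides the order of $\Phi_x$.

Over $\bar k$, the representation $N$ is a sum of $d$ non-isomorphic indecomposables of the same dimension vector, and Frobenius permutes them cyclically. By (T4) they are homogeneous regular. A homogeneous tube has at most one indecomposable of each dimension. So they lie in distinct tubes $z_1,\dots,z_d$.

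Let $M_{\mathrm{inj}}$ be the preinjective part of $M_{\bar k}$. Let $X$ be the Grassmannian of subrepresentations of $M$ of dimension $\underline\dim M_{\mathrm{inj}}+\delta$. For $U\in X(\bar k)$, put $U'=U\cap M_{\mathrm{inj}}$. Then
$$\partial(U/U')=\partial(M_{\mathrm{inj}}/U').$$
By (T1), the left side is at most zero, and the right side is positive unless $U'=M_{\mathrm{inj}}$. Hence $U\supset M_{\mathrm{inj}}$, and $U/M_{\mathrm{inj}}$ is a regular subrepresentation of dimension $\delta$ of the regular part of $M_{\bar k}$.

The component of $U/M_{\mathrm{inj}}$ in the tube $z_i$ has dimension $0$ or $\delta$. Let $X_i\subset X_{\bar k}$ be the locus where $U/M_{\mathrm{inj}}$ lies in the $z_i$-component of the regular part. This locus is nonempty and closed. Its complement is also closed, being the locus where $U/M_{\mathrm{inj}}$ lies in the sum of the other components.

So the characteristic functions of $X_1,\dots,X_d$ form a Frobenius orbit of length $d$ in $H^0(X_{\bar k},\overline{\mathbb Q}_\ell)$. This space is the degree zero stalk of some $\mathcal L_{\mathbf d}$. It is therefore a sum of spaces $\mathcal H_x^j(P)(j/2)$, on which Frobenius acts as $\Phi_x$. Hence $d$ divides the order of $\Phi_x$, and (2) follows. ∎

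## 8. Proof of Theorem D

We use Ringel's theorem [R]: over an algebraically closed field, every projective variety is a quiver Grassmannian for any given wild acyclic quiver.

Work over $\overline{\mathbb F}_p$. All data below descend to a finite field. Let $C\subset\mathbb P^2$ be the triangle $xyz=0$. Then $H^1(C,\overline{\mathbb Q}_\ell)$ is one-dimensional, of weight zero.

Suppose first that $Q$ is acyclic. Ringel's theorem and refinement (a), which is valid for every acyclic quiver, give $\mathrm{Fl}_{\mathbf d}(M)\cong C$ with each step of $\mathbf d$ supported at one vertex. This proves the theorem in this case.

Now suppose that $Q$ has an oriented cycle. Let $\widehat Q$ have vertex set $I\times\mathbb Z$, with an arrow $(i,a)\to(j,a+1)$ for each arrow $i\to j$ and each $a\in\mathbb Z$. This is an acyclic covering of $Q$, and its components are infinite.

Since $Q$ is not just a cycle, it has a vertex of valency at least three. So $\widehat Q$ contains a finite connected subquiver $\Gamma$ with at least three such vertices. Dynkin and extended Dynkin diagrams have at most two, so $\Gamma$ is wild.

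By the acyclic case, choose a representation $\widehat M$ of $\Gamma$ and a type $\widehat{\mathbf d}$, with each step supported at one vertex, such that $\mathrm{Fl}_{\widehat{\mathbf d}}(\widehat M)\cong C$. Define a representation of $Q$ by $M_i=\bigoplus_a\widehat M_{(i,a)}$. Let $\mathbf d$ be the image of $\widehat{\mathbf d}$, and put $X=\mathrm{Fl}_{\mathbf d}(M)$.

Let $\mathbb G_m$ act with weight $a$ on $\widehat M_{(i,a)}$. This action rescales all arrow maps, so it induces an action on $X$. The fixed flags are flags of subrepresentations of $\widehat M$. Hence $C$ is open and closed in $X^{\mathbb G_m}$.

By the localization theorem, $H^j_{\mathbb G_m}(X)\cong H^j_{\mathbb G_m}(X^{\mathbb G_m})$ for large $j$. Thus, for large $b$, the group $H^{2b+1}_{\mathbb G_m}(X)$ contains $H^1(C)\otimes H^{2b}(B\mathbb G_m)$, which has weight $2b$. The spectral sequence
$$H^*(B\mathbb G_m)\otimes H^*(X)\Rightarrow H^*_{\mathbb G_m}(X)$$
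now shows that the weight $j-1$ occurs in $H^j(X)$ for some odd $j$. So the stalk of $\pi_{\mathbf d*}\overline{\mathbb Q}_\ell$ at $M$ is neither pure nor even. ∎

## References

[CB] W. Crawley-Boevey, *Lectures on representations of quivers*, Oxford, 1992.

[CD1] D.-C. Cisinski, F. Déglise, *Integral mixed motives in equal characteristic*, Doc. Math., Extra Volume (2015); arXiv:1410.6359.

[CD2] D.-C. Cisinski, F. Déglise, *Étale motives*, Compos. Math. 152 (2016).

[CEFR] G. Cerulli Irelli, F. Esposito, H. Franzen, M. Reineke, *Cell decompositions and algebraicity of cohomology for quiver Grassmannians*, arXiv:1804.07736.

[DLP] C. De Concini, G. Lusztig, C. Procesi, *Homology of the zero-set of a nilpotent vector field on a flag manifold*, J. Amer. Math. Soc. 1 (1988).

[DR] V. Dlab, C. M. Ringel, *Indecomposable representations of graphs and algebras*, Mem. Amer. Math. Soc. 173 (1976).

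[ES] J. N. Eberhardt, C. Stroppel, *Motivic Springer theory*, arXiv:2109.00305.

[K] V. Kac, *Infinite dimensional Lie algebras*, 3rd ed., Cambridge University Press, 1990.

[KL] M. Khovanov, A. Lauda, *A diagrammatic approach to categorification of quantum groups I*, Represent. Theory 13 (2009).

[KM] A. Kleshchev, R. Muth, *Imaginary Schur–Weyl duality*, Mem. Amer. Math. Soc. 245 (2017).

[L] G. Lusztig, *Quivers, perverse sheaves, and quantized enveloping algebras*, J. Amer. Math. Soc. 4 (1991).

[LXZ] Z. Lin, J. Xiao, G. Zhang, *Representations of tame quivers and affine canonical bases*, Publ. RIMS 47 (2011).

[Mak] R. Maksimau, *Flag versions of quiver Grassmannians for Dynkin quivers have no odd cohomology*, arXiv:1909.04907.

[MM1] R. Maksimau, A. Minets, *KLR and Schur algebras for curves and semi-cuspidal representations*, arXiv:2010.01419.

[MM2] R. Maksimau, A. Minets, *Stratifying quiver Schur algebras via ersatz parity sheaves*, arXiv:2504.17430.

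[R] C. M. Ringel, *Quiver Grassmannians for wild acyclic quivers*, Proc. Amer. Math. Soc. 146 (2018).

[Sch] O. Schiffmann, *Lectures on canonical and crystal bases of Hall algebras*, arXiv:0910.4460.

[WX] Y. Wu, J. Xiao, *On Lusztig sheaves for tame quivers*, arXiv:2610.29750.

[XXZ] J. Xiao, F. Xu, M. Zhao, *On purity theorem of Lusztig's perverse sheaves*, arXiv:1712.04167, version of December 2017.

[Z] X. Zhou, *Affine pavings of quiver flag varieties*, arXiv:2206.00444.
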